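\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cN{{\mathcal N}}

\title{A short proof of Gerbner's theorem on the extremal graphs in generalized Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a graph of chromatic number $r+1>2$ and let $H$ be a large balanced complete $r$-partite graph. We determine, for large $n$, the maximum number of copies of $H$ in an $F$-free graph on $n$ vertices. This gives an elementary and self-contained proof of a theorem of Gerbner. It also corrects that theorem for the graphs $F$ that are contained in the proposed extremal graph.
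\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{T}, the number of edges of a $K_{r+1}$-free graph on $n$ vertices is maximized by $T(n,r)$, the complete $r$-partite graph whose parts are as equal as possible. Generalized Tur\'an problems count other subgraphs in place of edges. We write $\cN(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\ex(n,H,F)$ for the maximum of $\cN(H,G)$ over the $F$-free graphs $G$ on $n$ vertices. The graphs attaining the maximum are called \textit{extremal}. See Alon and Shikhelman \cite{AS} and the survey \cite{survey} for background.

For $\chi(F)=r+1$, let $\sigma(F)$ be the minimum order of a color class over the proper $(r+1)$-colorings of $F$. Let $G+G'$ denote the join of $G$ and $G'$. Gerbner \cite[Theorem 1.1]{G} stated that if $r\ge 2$, $\sigma(F)=s$ and $H$ is the complete $r$-partite graph $K_{a,\dots,a}$ with $a$ large, then for large $n$
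\begin{equation}\label{orig}
\ex(n,H,F)=\cN(H,K_{s-1}+T(n-s+1,r)).
\end{equation}

This needs a proviso, because the graph on the right may contain $F$. For example, let $F$ consist of an edge $uv$, two copies of $K_{r+1}$ through $u$ and two through $v$, each clique having $r$ vertices of its own. In an $(r+1)$-coloring every class meets all four cliques, and $u$ and $v$ get different colors, so $\sigma(F)=3$. But $F-\{u,v\}$ is $r$-colorable, hence $F\subseteq K_2+T(n-2,r)$. The theorem below shows that (\ref{orig}) is false for this $F$. It proves (\ref{orig}) in every case where it is true, and gives the exact value in all the other cases.

\begin{thm}\label{main}
Let $\chi(F)=r+1>2$ and $\sigma(F)=s$. Let $H$ be the complete $r$-partite graph $K_{a,\dots,a}$ with $a\ge a_0(F)$, let $n\ge n_0(F,a)$ and put $T=T(n-s+1,r)$. Then
\[
\ex(n,H,F)=\max\{\cN(H,J+T):\ |V(J)|=s-1,\ J+T\text{ is $F$-free}\}.
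\]
In particular, $\ex(n,H,F)\le \cN(H,K_{s-1}+T)$, with equality if and only if $K_{s-1}+T$ is $F$-free.
\end{thm}

The argument in \cite{G} starts from a stability theorem \cite{Gstab} and a structure theorem for extremal graphs \cite{Gstruc}. It then estimates several types of copies of $H$ using results of Gerbner and Patk\'os \cite{GPat}, and balances the parts using a result of Ma and Qiu \cite{MQ}. Our proof needs none of these, nor any other theorem of extremal graph theory. Its idea is as follows. Suppose that $G$ is $m$ edges short of containing a spanning subgraph of the expected shape. We build $H$ from a fixed smaller graph $K_{b,\dots,b}$ in $a-b$ steps, each adding one vertex to every class. Compared with the expected count, $G$ gains a factor of at most $1+O(m/n^2)$ at the start, but it loses a factor of $1-m/(rn)^2$ at every step. For large $a$ this forces $m=O(1)$, and then the exact result is easy.

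Some ingredients have appeared before. The case $s=1$ is due to Gerbner \cite{Ggood}, whose proof also sorts the vertices by their adjacencies to a fixed complete $r$-partite subgraph, a device going back to Simonovits \cite{S}. Cliques were used as building blocks in counting by Gy\H ori, Pach and Simonovits \cite{GPS} and by Gerbner and Palmer \cite{GPal}. Our count of stars is a variant of the argument of K\H ov\'ari, S\'os and Tur\'an \cite{KST}. The last two steps, adding the missing edges and moving vertices between parts, are standard and also occur in \cite{G}.

\section{Proofs}

Throughout, $F$, $r$ and $s$ are as in Theorem \ref{main}, $n$ is large, and $G$ is an $F$-free graph on $n$ vertices. Let $H_k$ be the complete $r$-partite graph with classes of order $k$, and put
\[
t=|V(F)|\ge 3,\qquad b=(r+1)t,\qquad N=\frac{n+(r-1)(s-1)}{r},\qquad \rho_k=\frac{\cN(H_k,G)}{\binom{N}{k}^r},
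\]
where $\binom Nk=N(N-1)\cdots(N-k+1)/k!$. As $F$ is a subgraph of the complete $(r+1)$-partite graph $K_{s,t,\dots,t}$,
\begin{equation}\label{common}
\text{a copy of $H_k$ in $G$ with $k\ge t$ has at most $s-1$ common neighbors.}
\end{equation}

A \textit{frame} is a partition of $V(G)$ into sets $B,A_1,\dots,A_r$ with $|B|=s-1$. Note that $N$ is the average of the numbers $|A_i\cup B|$. The frame is \textit{wide} if $|A_i|\ge n/(4r)$ for every $i$. A \textit{missing edge} is a non-adjacent pair of vertices from different sets of the frame. An \textit{inner star} is a copy of $K_{1,t}$ inside some $A_i$. A copy of $H_k$ is \textit{aligned} if its classes can be numbered $X_1,\dots,X_r$ so that $X_i\subseteq A_i\cup B$ for every $i$. Finally, let $m=m(G)$ be the smallest number of missing edges in a wide frame.

\begin{prop}\label{star}
For any frame and any $k\ge b$, a copy of $H_k$ that contains no inner star is aligned.
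\end{prop}

\begin{proof}
Each class has more than $rt$ vertices outside $B$, so we can assign to it a set $A_i$ containing at least $t$ of its vertices. No other class meets this $A_i$, as that would give an inner star. Hence the assignment is a bijection, and each class avoids the sets assigned to the other classes.
\end{proof}

The first lemma bounds the gain at the start.

\begin{lemma}\label{gain}
There is a constant $C=C(F)>0$ such that $\rho_b\le 1+Cm/n^2$.
\end{lemma}

\begin{proof}
In this proof the implied constants depend only on $F$. Fix a wide frame with $m$ missing edges. The number of aligned copies of $H_b$ is at most $\prod_i\binom{|A_i\cup B|}{b}\le\binom Nb^r$, where we apply the AM--GM inequality to $\prod_i(|A_i\cup B|-j)$ for $0\le j<b$. We show that there are $O(mn^{t-1})$ inner stars. Each lies in $O(n^{rb-t-1})$ copies of $H_b$, so by Proposition \ref{star} only $O(mn^{rb-2})$ copies are not aligned, and the lemma follows.

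Extend an inner star in $A_i$, with center $v$ and leaf set $Y_i$, by arbitrary $t$-sets $Y_j\subseteq A_j$ for $j\ne i$. As the frame is wide, each star gives $\Omega(n^{(r-1)t})$ sequences $(v,Y_1,\dots,Y_r)$, and a sequence determines its star. So it is enough to show that there are $O(mn^{rt-1})$ sequences.

This bound is clear for the sequences whose $rt+1$ vertices span a missing edge. In any other sequence, $Y_1,\dots,Y_r$ form a copy of $H_t$ with the common neighbor $v\notin B$. By (\ref{common}), some vertex of $B$ is not a common neighbor, so some $Y_j$ contains an endpoint of a missing edge. This leaves $O(mn^{rt-1})$ choices for $Y_1,\dots,Y_r$, and then at most $s-1$ choices for $v$, again by (\ref{common}).
\end{proof}

The second lemma gives the loss at each step.

\begin{lemma}\label{loss}
For fixed $k\ge t$ and large $n$ we have $\rho_{k+1}\le \left(1-\frac{m}{r^2n^2}\right)\rho_k$.
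\end{lemma}

\begin{proof}
Let $K$ be a copy of $H_k$ with classes $X_1,\dots,X_r$. Call $(w_1,\dots,w_r)$ an \textit{extension} of $K$ if the sets $X_i\cup\{w_i\}$ are the classes of a copy of $H_{k+1}$. Every copy of $H_{k+1}$ arises in $(k+1)^r$ ways, and $\binom N{k+1}=\frac{N-k}{k+1}\binom Nk$. Thus it is enough to show that $K$ has at most $\left(1-\frac{m}{r^2n^2}\right)(N-k)^r$ extensions.

Let $V_i\supseteq X_i$ be the set of common neighbors of $V(K)\setminus X_i$. A vertex lying in two of these sets is a common neighbor of $K$. By (\ref{common}), there is a set $B$ of $s-1$ vertices outside $K$ that contains all such vertices. The sets $V_i\setminus B$ are disjoint, so we can enlarge them to sets $A_i$ that form a frame with $B$. Put $W_i=(A_i\cup B)\setminus X_i$. Every extension belongs to $W_1\times\dots\times W_r$, and the average of the numbers $|W_i|$ is $N-k$.

If this frame is not wide, then some $|W_i|$ is at most $(1/4+o(1))(N-k)$. By AM--GM, the product of the others is at most $\left(\frac{r(N-k)}{r-1}\right)^{r-1}<e(N-k)^{r-1}$. Hence there are at most $\frac34(N-k)^r$ extensions, which suffices as $m\le n^2$ and $r\ge 2$.

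Assume now that the frame is wide, and let $p$ be the proportion of the elements of $W_1\times\dots\times W_r$ that are not extensions. By AM--GM, there are at most $(1-p)(N-k)^r$ extensions. In an extension, $w_iw_j$ is an edge for $i\ne j$, and $w_j\in V_j$. Therefore at most $pn^2$ pairs in $W_i\times W_j$ are non-adjacent, and $|W_j\setminus V_j|\le pn$. A missing edge that avoids $K$ is a non-adjacent pair in some $W_i\times W_j$ with $i<j$. A missing edge with one endpoint in $X_i$ has its other endpoint in $W_j\setminus V_j$ for some $j\ne i$. The frame has at least $m$ missing edges, so
\[
m\le \binom r2pn^2+rk\cdot rpn\le r^2pn^2 .
\]
Thus $p\ge m/(r^2n^2)$, as required.
\end{proof}

We also need to count $H_a$ in the candidates for the extremal graph.

\begin{prop}\label{count}
Let $a\ge s$ and let $J$ be a graph on $s-1$ vertices. There is a polynomial $Q$ of degree at most $ra-2$ such that
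\[
\cN(H_a,J+K_{n_1,\dots,n_r})=\prod_{i=1}^r\binom{n_i+s-1}{a}-Q(n_1,\dots,n_r).
\]
\end{prop}

\begin{proof}
Let $B=V(J)$ and let $A_1,\dots,A_r$ be the parts of $K_{n_1,\dots,n_r}$. Each class of a copy of $H_a$ meets some $A_i$, and no $A_i$ meets two classes. So the copies correspond bijectively to the sequences of $a$-sets $X_i\subseteq A_i\cup B$ whose traces $Z_i=X_i\cap B$ are pairwise disjoint and completely joined to each other in $J$. A sequence of traces violating this condition has $\sum_i|Z_i|\ge 2$. It accounts for $\prod_i\binom{n_i}{a-|Z_i|}$ sequences of $a$-sets, and we let $Q$ be the sum of these products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a\ge b+r^2(C+1)$, with $C$ from Lemma \ref{gain}, and let $G$ be an extremal graph for $H=H_a$ and $F$. From now on the implied constants may depend on $F$ and $a$.

\begin{clm}
We have $m=O(1)$.
\end{clm}

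\begin{proof}[Proof of Claim]
The join of $T$ and an independent set of order $s-1$ is $F$-free by the definition of $\sigma(F)$. If $n_1,\dots,n_r$ are the orders of the parts of $T$, then the numbers $n_i+s-1$ have average $N$ and differ from $N$ by less than $1$. Hence $\prod_i(n_i+s-1-j)=(N-j)^r+O(n^{r-2})$ for $0\le j<a$. As $G$ is extremal, Proposition \ref{count} gives $\rho_a\ge 1-O(n^{-2})$. By Lemmas \ref{gain} and \ref{loss},
\[
1-O(n^{-2})\le\rho_a\le\left(1+\frac{Cm}{n^2}\right)\left(1-\frac{m}{r^2n^2}\right)^{a-b}\le e^{-m/n^2},
\]
and the claim follows by taking logarithms.
\end{proof}

Fix a wide frame with $m$ missing edges. Let $M$ be the set of their endpoints and let $J=G[B]$. Taking $B$ and $t$ vertices from each $A_i\setminus M$, we find $J+H_t$ in $G$. Since $F$ has only $t$ vertices, the join of $J$ with any complete $r$-partite graph is therefore $F$-free. In particular, this holds for the graph $G'$ obtained from $G$ by adding the missing edges and deleting the edges inside the sets $A_i$.

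\begin{clm}
The graph $G'$ is extremal.
\end{clm}

\begin{proof}[Proof of Claim]
No vertex $v\in A_i$ has $t$ neighbors in $A_i\setminus M$ in $G$. Otherwise these neighbors and $t$ vertices from each other $A_j\setminus M$ would form a copy of $H_t$ with the $s$ common neighbors $B\cup\{v\}$, contradicting (\ref{common}). Hence there are $O(n)$ inner stars, and there are none if $m=0$. Aligned copies of $H$ remain in $G'$. By Proposition \ref{star}, passing from $G$ to $G'$ thus destroys $O(n\cdot n^{ra-t-1})=O(n^{ra-3})$ copies of $H$, and none if $m=0$. On the other hand, as the frame is wide, any missing edge lies in $\Omega(n^{ra-2})$ copies of $H$ in $G'$, all of them new. Since $G$ is extremal, we must have $m=0$ and $\cN(H,G')=\cN(H,G)$.
\end{proof}

Next we show that the parts are balanced. Put $x_i=|A_i|+s-1$ and suppose that, say, $x_1\ge x_2+2$. Move a vertex of $G'$ from $A_1$ to $A_2$; the resulting join is still $F$-free. For $0\le j<a$ we have
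\[
(x_1-1-j)(x_2+1-j)\ge (x_1-j)(x_2-j)+1.
\]
So the product in Proposition \ref{count}, which has order $n^{ra}$, is multiplied by at least $1+n^{-2}$ and grows by $\Omega(n^{ra-2})$. The value of $Q$ changes by $O(n^{ra-3})$, as its degree is at most $ra-2$ and its variables change by at most $1$. This contradicts the extremality of $G'$. Hence $G'\cong J+T$, which proves the formula for $\ex(n,H,F)$.

Finally, every edge of $K_{s-1}$ lies in a copy of $H$ in $K_{s-1}+T$. Therefore $\cN(H,J+T)\le\cN(H,K_{s-1}+T)$, with equality only if $J=K_{s-1}$. This gives the last sentence of the theorem.
\end{proof}

\section{Concluding remarks}

The proof also describes the extremal graphs. Since $m=0$, each of them has a spanning subgraph $J+T$ that contains all its copies of $H$.

\smallskip

For large $n$, the graph $J+T$ is $F$-free if and only if $J$ contains no graph $F[S]$ with $\chi(F-S)\le r$. Thus (\ref{orig}) holds exactly when $F$ cannot be made $r$-colorable by deleting fewer than $\sigma(F)$ vertices. This is always the case if $\sigma(F)\le 2$ or if $F$ is complete multipartite. For the example in the Introduction, $J$ must consist of two non-adjacent vertices.

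\smallskip

We made no attempt to optimize $a_0(F)$. For $F=K_{1,q,\dots,q}$, Gerbner \cite{Ggood} showed that $a\ge 2q-1$ is enough, which is much smaller than the value our proof gives. It would be interesting to find the smallest possible $a_0(F)$ in general.

\end{document}
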